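\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}}

\title{Representing Modular Semilattices\\ in Arbitrary Rank and in Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A PPIP is a poset with a binary inconsistency relation and a ternary collinearity relation, subject to axioms of projective type. Hirai and Nakashima showed that a modular semilattice of finite rank is the family of consistent subspaces of a PPIP. We strengthen this theorem in two ways. First, we remove the assumption on the rank: every modular semilattice is the family of compact open consistent subspaces of a canonical topological PPIP. Second, we reduce the size of the representation to the optimum. If a finite modular semilattice has $n$ join-irreducible elements, then its collinearity relation can be computed in polynomial time from the two binary relations and $o(n^2)$ further bits, and $n^{2-o(1)}$ such bits can be necessary. Hence $(1/2+o(1))n^2$ bits are necessary and sufficient for modular semilattices, and $(1/4+o(1))n^2$ for modular lattices. As an application, almost all modular semilattices on $n$ labelled join-irreducible elements are median: the proportion of exceptions is $(5/8+o(1))^n$.
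\end{abstract}

\section{Introduction}

Birkhoff's representation theorem recovers a finite distributive lattice from the poset of its $n$ $\vee$-irreducible elements. Two later results complete it. Stone~\cite{Stone} extended it to all distributive lattices, with prime filters in place of irreducible elements. Kleitman and Rothschild~\cite{KR} counted posets, and so determined the size of the representation to be $n^2/4+o(n^2)$ bits. We prove counterparts of both results for modular semilattices. The earlier work is as follows.

\emph{Median semilattices} were represented by Barth\'elemy and Constantin~\cite{BC} through \emph{posets with inconsistent pairs (PIPs)}. A PIP is a special 2-SAT formula. By the enumeration of 2-SAT functions~\cite{BBL,Allen,IK}, it takes $n^2/2+o(n^2)$ bits.

\emph{Modular lattices} require a ternary relation. Building on Frink~\cite{Frink} and on Faigle and Herrmann~\cite{FH}, Herrmann, Pickering, and Roddy~\cite{HPR} represented the algebraic spatial ones by \emph{projective ordered spaces}, and embedded every modular lattice into such a lattice; see also Santocanale and Wehrung~\cite{SW}. In the finite case there are exactly $n$ $\wedge$-irreducible elements~\cite{Dilworth}, so the incidence matrix between the two kinds of irreducible elements is a representation with $n^2$ bits.

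\emph{Modular semilattices}, introduced by Bandelt, van de Vel, and Verheul~\cite{BVV}, contain both classes. Hirai and Nakashima~\cite{HN} proved that those of finite rank correspond to \emph{projective posets with inconsistent pairs (PPIPs)}. A PPIP can have $\Theta(n^3)$ collinear triples. Extending a theorem of Wild~\cite{Wild}, they also found the smallest implicational bases of modular semilattices. Written out, such a base takes $\Theta(n^2\log n)$ bits in the worst case, for instance for projective spaces over $\mathrm{GF}(2)$.

Our aim is to free the theorem of Hirai and Nakashima from its hypothesis on the rank, and to make it as compact as possible. The sections contain the following results.

\paragraph{Section 2:}
We represent modular semilattices of arbitrary rank by PPIPs of irreducible filters, and we determine when no topology is needed (Theorem~\ref{thm:rep}). The proof adapts the filter method of~\cite{Frink,FH,HPR,SW} to partially defined joins, and recovers the semilattice in the manner of Stone.

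\paragraph{Section 3:}
We show that the collinearity relation costs only $o(n^2)$ bits once the underlying PIP is known (Theorem~\ref{thm:code}). This gives representations of asymptotically optimal size for modular semilattices and for modular lattices (Corollary~\ref{cor:size}). The main tool is the triangle removal lemma. Conversely, the theorem implies the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS}, and their construction shows that the exponent $2$ cannot be lowered. We do not determine the exact order of the $o(n^2)$ term.

\paragraph{Section 4:}
We apply this result to count PPIPs. Only a proportion $(5/8+o(1))^n$ of the PPIPs on $n$ labelled points have a collinear triple (Theorem~\ref{thm:count}). Thus, for large $n$, the shortest fixed-length codes for PPIPs and for PIPs differ in length by at most one bit.

\paragraph{Notation}
A semilattice is a $\wedge$-semilattice with a minimum $0$; a minimum can be adjoined to any modular semilattice that lacks one. An \emph{ideal} of a poset is a downward closed subset, and $I_x:=\{y\mid y\le x\}$. Directed sets are nonempty. An element $p\neq0$ is \emph{$\vee$-irreducible} if $p=x\vee y$ implies $p\in\{x,y\}$. It is \emph{completely $\vee$-irreducible} if $I_p\setminus\{p\}$ has a maximum. A lattice is \emph{spatial} if every element is a join of completely $\vee$-irreducible elements. Logarithms are binary, and $[n]:=\{1,\dots,n\}$. For standard lattice theory see~\cite{Gratzer}.

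\section{Birkhoff-type representation in arbitrary rank}

Section~\ref{sec:ppip} recalls the definition of a PPIP. The representation theorem is stated in Section~\ref{sec:spec} and proved in Section~\ref{sec:proofrep}. No finiteness is assumed in this section.

A semilattice is \emph{modular} if its principal ideals are modular lattices and it satisfies the \emph{flag condition}: three elements have a join whenever each two of them do. By induction, the same then holds for any finite number of elements.

\subsection{Projective ordered space and PPIP}\label{sec:ppip}

Let $P$ be a poset. An \emph{inconsistency relation} is a symmetric binary relation $\smile$ on $P$ such that
\begin{description}
\item[(IC1)] elements $p\smile q$ have no common upper bound;
\item[(IC2)] $p\smile q$ implies $p'\smile q'$ for all $p'\ge p$ and $q'\ge q$.
\end{description}
With such a relation, $P$ is a \emph{PIP}. A subset is \emph{consistent} if it contains no pair $p\smile q$. A \emph{collinearity relation} is a symmetric ternary relation $C$ on $P$ such that, whenever $C(p,q,r)$,
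\begin{description}
\item[(CT1)] no two of $p,q,r$ are comparable;
\item[(CT2)] every common upper bound of $p$ and $q$ is above $r$.
\end{description}
For $S,T\subseteq P$, put
\[
S+T:=S\cup T\cup\{r\mid C(p,q,r)\text{ for some }p\in S,\ q\in T\}.
\]
A \emph{subspace} is an ideal $S$ with $S+S=S$. A poset with a collinearity relation is a \emph{projective ordered space}~\cite{HPR} if it satisfies the next two axioms.
\begin{description}
\item[(Regularity)] If $C(p,q,r)$, and $r'\le r$ is below neither $p$ nor $q$, then $C(p',q',r')$ for some $p'\le p$ and $q'\le q$.
\item[(Triangle)] If $C(a,c,p)$ and $C(b,c,q)$, then one of the following holds: (i)~for some $x$, the elements $a,b,c,p,q,x$ are pairwise incomparable and their collinear triples are exactly $acp$, $bcq$, $abx$, $pqx$; (ii)~$C(b,q,a')$ for some $a'\le a$; (iii)~$C(b,q,p)$; (iv)~$C(q,a',p')$ for some $a'\le a$ and $p'\le p$; (v)~$q\le a$ or $q\le p$.
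\end{description}

\begin{defn}[\cite{HN}]
A \emph{PPIP} is a PIP with a collinearity relation that satisfies Regularity, satisfies Triangle whenever $\{a,b,c,p,q\}$ is consistent, and has the following properties:
\begin{description}
\item[(CC1)] collinear triples are consistent;
\item[(CC2)] an element consistent with two members of a collinear triple is consistent with the third.
\end{description}
The poset of its consistent subspaces under inclusion is denoted by $\CS(P)$.
\end{defn}

Any subset of a modular semilattice carries \emph{induced relations}. Here $p\smile q$ means that $p\vee q$ does not exist, and $C(p,q,r)$ means that $p,q,r$ are pairwise incomparable and that $p\vee q$, $q\vee r$, $r\vee p$ exist and are equal. These relations satisfy (CC2) by the flag condition, and they clearly satisfy (IC1), (IC2), (CT1), (CT2), and (CC1). We use the following theorem on lattices.

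\begin{thm}[\cite{HPR}]\label{thm:HPR}
\begin{itemize}
\item[{\rm(1)}] The completely $\vee$-irreducible elements of an algebraic spatial modular lattice $M$ form a projective ordered space $P$, and $x\mapsto P\cap I_x$ is an isomorphism from $M$ onto the lattice of subspaces of $P$.
\item[{\rm(2)}] The subspaces of a projective ordered space $P$ form an algebraic spatial modular lattice with join $S+T$, and $p\mapsto I_p$ is an isomorphism from $P$ onto the space of its completely $\vee$-irreducible elements.
\end{itemize}
\end{thm}

\subsection{Modular semilattice and its spectrum}\label{sec:spec}

Let $L$ be a modular semilattice. A \emph{filter} is a nonempty, upward closed, $\wedge$-closed subset of $L$. The filters form a semilattice $\Fil(L)$ under \emph{reverse} inclusion. The join $F\vee G$ exists exactly when $F\cap G\ne\emptyset$, and is then $F\cap G$. We identify $a\in L$ with its principal filter.

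Let $\Spec(L)$ be the set of $\vee$-irreducible elements of $\Fil(L)$, with the induced relations, and put
\[
\phi(F):=\{p\in\Spec(L)\mid p\le F\}.
\]
The sets $\phi(a)$ for $a\in L$ form a basis of a topology on $\Spec(L)$. We call an open consistent subspace \emph{compact} if it belongs to every directed family of open consistent subspaces of which it is the union.

\begin{thm}\label{thm:rep}
\begin{itemize}
\item[{\rm(1)}] For every modular semilattice $L$, the structure $\Spec(L)$ is a PPIP, and $\phi$ is an isomorphism from $L$ onto the poset of its compact open consistent subspaces. A join $a\vee b$ exists if and only if $\phi(a)\cup\phi(b)$ is consistent, and then $\phi(a\vee b)=\phi(a)+\phi(b)$.
\item[{\rm(2)}] For every PPIP $P$, the poset $\CS(P)$ is a modular semilattice, and $p\mapsto I_p$ is an isomorphism from $P$ onto the structure induced on its completely $\vee$-irreducible elements.
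\item[{\rm(3)}] A modular semilattice is isomorphic to $\CS(P)$ for some PPIP $P$ if and only if its directed subsets have joins and its principal ideals are algebraic and spatial.
\end{itemize}
\end{thm}

\begin{ex}
If $L$ has finite rank, then all filters are principal, and all consistent subspaces are open and compact. This case is the theorem of Hirai and Nakashima. An atomless Boolean algebra, on the other hand, has no $\vee$-irreducible element, and by (3) it is not of the form $\CS(P)$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:rep}}\label{sec:proofrep}

\begin{lem}\label{lem:filters}
The semilattice $\Fil(L)$ is modular, and the following hold for $F,G\in\Fil(L)$.
\begin{itemize}
\item[{\rm(1)}] If $F$ is disjoint from a directed ideal $J$ of $L$, then so is some $p\in\phi(F)$. In particular, $\phi$ is an order embedding of $\Fil(L)$.
\item[{\rm(2)}] If $F\vee G$ does not exist, then $\phi(F)\cup\phi(G)$ is not consistent.
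\item[{\rm(3)}] If $F\vee G$ exists, then $\phi(F\vee G)=\phi(F)+\phi(G)$.
\end{itemize}
\end{lem}

\begin{proof}
The filters containing a given $a\in L$ correspond, by intersection with $I_a$, to the filters of the modular lattice $I_a$. These form a modular lattice. Hence the principal ideals of $\Fil(L)$ are modular lattices. If $a\in F\cap G$, $b\in G\cap H$, and $c\in H\cap F$, then $a\wedge c$, $a\wedge b$, $b\wedge c$ have pairwise joins, and their join lies in $F\cap G\cap H$. This is the flag condition.

(1) By Zorn's lemma, there is an inclusionwise maximal filter $p\supseteq F$ disjoint from $J$. Two strictly larger filters both meet $J$, and so does their intersection, since $J$ is directed. Thus $p\in\Spec(L)$. If $F\not\le G$, take $J=I_a$ with $a\in G\setminus F$ to get $p\in\phi(F)\setminus\phi(G)$.

(2) Choose $a\in F$ and let $J:=\{c\in L\mid c\le a,\ c\vee G\text{ exists}\}$. By the flag condition, $J$ is a directed ideal. A filter containing $a$ meets $J$ if and only if it meets $G$. So (1) gives $p\in\phi(F)$ having no join with $G$. Applied to $G$ and $p$, the same argument gives $q\in\phi(G)$ with $p\smile q$.

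(3) The inclusion $\supseteq$ is clear. Let $r\in\phi(F\vee G)$ lie in neither $\phi(F)$ nor $\phi(G)$. For a filter $p$, the condition $r\le p\vee G$ reads $p\cap G\subseteq r$, which is preserved by unions of chains. So there is a minimal $p\le F$ with $r\le p\vee G$, and then a minimal $q\le G$ with $r\le p\vee q$. Neither $p$ nor $q$ is zero. By modularity,
\[
r\le(p\vee q)\wedge(r\vee q)=(p\wedge(r\vee q))\vee q.
\]
Minimality gives $p\le r\vee q$, and similarly $q\le r\vee p$. Hence the three pairwise joins are equal.

Suppose that $p=p_1\vee p_2$. The isomorphism $v\mapsto v\wedge r$ from $[q,q\vee r]$ onto $[q\wedge r,r]$ shows that $r$ is the join of the two elements $(p_i\vee q)\wedge r$. So $r\le p_i\vee q$ for some $i$, and $p=p_i$. Thus $p\in\Spec(L)$, and likewise $q\in\Spec(L)$. We know that $r\not\le p$ and $r\not\le q$. Now $p\le q$ would give $r\le q$, and $p\le r$ would give $r=p\vee q$, contrary to irreducibility. The same applies with $p$ and $q$ exchanged. Therefore $C(p,q,r)$.
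\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
(1) Each $\phi(F)$ is a consistent subspace, and each finite consistent set lies in some $\phi(a)$. To see that $\Spec(L)$ is a PPIP, it therefore suffices to show that each $\phi(a)$ is a projective ordered space.

Let $M$ be the lattice of subspaces of $\phi(a)$. It is algebraic, since directed unions of subspaces are subspaces. Let $S,T\in M$. By Lemma~\ref{lem:filters}~(3), $S+T$ is the directed union of the sets $\phi(F\vee G)$, where $F$ and $G$ are finite joins of members of $S$ and $T$, respectively. So $S+T$ is the join in $M$. If $S\subseteq R\in M$, then the symmetry of $C$ gives $(S+T)\cap R\subseteq S+(T\cap R)$. Hence $M$ is modular. By (CT1) and (CT2), both $\phi(p)$ and $\phi(p)\setminus\{p\}$ are subspaces for $p\in\phi(a)$. As every subspace is a union of sets $\phi(p)$, these sets are the completely $\vee$-irreducible elements of $M$, and $M$ is spatial. Since $\phi$ is an order embedding that preserves joins, $p\mapsto\phi(p)$ preserves and reflects collinearity. By Theorem~\ref{thm:HPR}~(1), $\phi(a)$ is projective.

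The assertions about $a\vee b$ follow from Lemma~\ref{lem:filters}. They show that an open consistent subspace $S$ is the \emph{directed} union of the sets $\phi(a)\subseteq S$. If $S$ is compact, it is one of these sets. Conversely, let $\phi(a)$ be the union of a directed family of open consistent subspaces $S_i$. Then $J:=\{c\in L\mid\phi(c)\subseteq S_i\text{ for some }i\}$ is a directed ideal that meets every $p\in\phi(a)$. By Lemma~\ref{lem:filters}~(1), $a\in J$. So $\phi(a)$ is compact.

(2) A consistent set extends to a maximal one, which is a subspace by (IC2) and (CC2). Hence members of $\CS(P)$ have a join if and only if their union is consistent. This gives the flag condition, and it shows that $I_p\vee I_q$ exists if and only if $p\not\smile q$. Each $S\in\CS(P)$ is a projective ordered space, whose subspaces form the principal ideal of $S$ in $\CS(P)$. The remaining assertions follow from Theorem~\ref{thm:HPR}~(2).

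(3) Necessity follows from the last paragraph, since $\CS(P)$ is closed under directed unions. For sufficiency, let $P$ be the set of completely $\vee$-irreducible elements with the induced relations. By the flag condition and the existence of directed joins, every consistent subset of $P$ lies in some $I_x$. Theorem~\ref{thm:HPR}~(1), applied to the lattices $I_x$, shows that $P$ is a PPIP and that $x\mapsto P\cap I_x$ maps onto $\CS(P)$. This map is an order embedding because $x=\bigvee(P\cap I_x)$.
\end{proof}

\section{Representation in optimal size}

From now on, $L$ is a finite modular semilattice. Its $\vee$-irreducible elements are called \emph{points} and are labelled by $[n]$, and $\phi(y)$ is the set of points below $y$. The rank of $y$ is $\rho(y)$. All asymptotic estimates are uniform in $L$.

\subsection{$o(n^2)$-bound for the collinearity relation}

\begin{thm}\label{thm:code}
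There is a polynomial time algorithm with the following property. For every modular semilattice $L$ with $n$ points, there is a binary word of length $o(n^2)$ such that the algorithm, given this word and the PIP of the points of $L$, computes the collinearity relation of $L$. In particular, a PIP on $[n]$ underlies at most $2^{o(n^2)}$ PPIPs.
\end{thm}

\begin{cor}\label{cor:size}
The number of bits necessary and sufficient to represent a modular semilattice with $n$ points, up to isomorphism, is $(1/2+o(1))n^2$. For modular lattices it is $(1/4+o(1))n^2$.
\end{cor}

\begin{proof}
Labelling changes the counts by a factor of at most $n!=2^{o(n^2)}$. A PIP is determined by its consistent ideals, which are the solutions of a 2-SAT formula. The number of Boolean functions of $n$ variables defined by such formulas is
\begin{equation}\label{eq:2sat}
(1+o(1))\,2^{\binom n2+n}
\end{equation}
by~\cite{Allen,IK}. Conversely, every graph is an inconsistency relation on an antichain, and every PIP is a PPIP without collinear triples. With Theorem~\ref{thm:code}, this proves the first claim. For lattices the inconsistency relation is empty. There are $2^{n^2/4+o(n^2)}$ posets on $[n]$ by~\cite{KR}, and each comes from a distributive lattice.
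\end{proof}

\begin{ex}\label{ex:RS}
Take a graph on $[n]$ in which every edge lies in exactly one triangle. Regard $[n]$ as an antichain in which distinct nonadjacent vertices are inconsistent, and declare an arbitrary set of triangles to be collinear. The result is a PPIP. Indeed, (CC2) holds because a vertex outside a triangle has at most one neighbor in it. Consistent sets have at most three elements, so case~(v) of Triangle always applies. The other axioms are immediate.

A graph of this kind with $t$ triangles thus gives a PIP that underlies $2^t$ PPIPs. So Theorem~\ref{thm:code} implies $t=o(n^2)$, which is the $(6,3)$-theorem. Since $t\ge n^2e^{-O(\sqrt{\log n})}$ is attainable~\cite{RS}, the word in Theorem~\ref{thm:code} must have length $n^{2-o(1)}$ for some $L$.
\end{ex}

The plan of the proof is to store all joins with a small random set of points. Section~\ref{sec:exceptional} shows that this leaves few lines undetermined. Naming the points of these lines would still lose a factor $\log n$, which we avoid in Section~\ref{sec:proofcode}.

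\subsection{Lines}

We use two classical facts~\cite{Gratzer}. First, if $y\vee y'$ exists, then $v\mapsto v\vee y'$ is an isomorphism from $[y\wedge y',y]$ onto $[y',y\vee y']$. Second, a finite modular lattice whose maximum is a join of atoms is complemented, and is a product of irreducible projective geometries. Two distinct atoms lie in the same factor if and only if their join is above a third atom. Within a factor, all rank-two elements are above the same number $k$ of atoms. A factor of rank three is a \emph{projective plane}. It has fewer than $k^2$ atoms, each below exactly $k$ rank-two elements.

For $y\ne0$, let $y_*$ be the meet of the lower covers of $y$. Clearly,
\begin{equation}\label{eq:rad}
v\vee y_*=y\quad\Longrightarrow\quad v=y.
\end{equation}
An element $x$ is a \emph{line} if $[x_*,x]$ has rank two and at least three atoms; compare the line intervals of~\cite{HPR}. The number of these atoms, which are the lower covers of $x$, is denoted by $k(x)$.

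\begin{lem}\label{lem:basic}
\begin{itemize}
\item[{\rm(1)}] If $y=p_1\vee\dots\vee p_m$ is an irredundant join of points, then $y_*=(p_1)_*\vee\dots\vee(p_m)_*$, and $[y_*,y]$ is complemented of rank $m$, with independent atoms $p_i\vee y_*$.
\item[{\rm(2)}] If $[b,z]$ is complemented and $r\in\phi(z)\setminus\phi(b)$, then $r\vee b$ covers $b$.
\item[{\rm(3)}] Let $p,q$ be points such that $p\vee b$ and $q\vee b$ are distinct upper covers of $b$ that have a join. Then $[b,b\vee p\vee q]\cong[(p\vee q)_*,p\vee q]$.
\item[{\rm(4)}] Let $y=p\vee q\vee u$ for points $p,q,u$. Then $[y_*,y]$ is a projective plane if and only if the join is irredundant and $p\vee u$, $q\vee u$ are lines. In this case $p\vee q$ is also a line.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $b:=\bigvee_i(p_i)_*$. For a lower cover $H$ of $y$, the element $p_i\wedge H$ is $p_i$ or $(p_i)_*$. So $b\le y_*$. Each $p_i\vee b$ equals or covers $b$, and by \eqref{eq:rad} these elements have the irredundant join $y$. Hence $[b,y]$ is complemented of rank $m$. Its coatoms have meet $b$, so $b=y_*$.

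(2) Since $[b,r\vee b]\cong[r\wedge b,r]$, the element $r\vee b$ is $\vee$-irreducible in $[b,z]$, and thus is an atom.

(3) The points $p,q$ are incomparable, with $p\wedge b=p_*$ and $q\wedge b=q_*$. For $x:=p\vee q$, part (1) gives $x_*\le x\wedge b$. Both $[x_*,x]$ and $[x\wedge b,x]\cong[b,b\vee x]$ have rank two, so $x_*=x\wedge b$.

(4) By (1), $[y_*,y]$ has rank three if and only if the join is irredundant. It is then a projective plane if and only if $p\vee y_*$, $q\vee y_*$, $u\vee y_*$ lie in one factor. Now apply (3) with $b=y_*$.
\end{proof}

For a line $x$, put $A(x):=\phi(x)\setminus\phi(x_*)$. We say that $x$ passes \emph{through} the points of $A(x)$. The value of $r\vee x_*$ divides the points $r\in A(x)$ into $k(x)$ nonempty \emph{classes}. By \eqref{eq:rad} and Lemma~\ref{lem:basic}, two points have join $x$ if and only if they lie in different classes of $A(x)$. We fix one \emph{representative} in each class of each line. For $p\in A(x)$, let $\Lambda_p(x)$ be the set of lines $s\le x$ through $p$.

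\begin{lem}\label{lem:count}
We have $\sum_x k(x)|A(x)|\le2n^2$, where the sum is over all lines. Moreover, $|\Lambda_p(x)|\le|A(x)|$ for every line $x$ through $p$.
\end{lem}

\begin{proof}
At least $|A(x)|(k(x)-1)/2\ge k(x)|A(x)|/3$ unordered pairs of points have join $x$. This gives the first bound. For the second, choose a lower cover $H$ of $x$ with $p\not\le H$. If $s\in\Lambda_p(x)$, then $s\wedge H$ is a lower cover of $s$. Take $r\in A(s)$ with $r\vee s_*$ different from $p\vee s_*$ and from $s\wedge H$. Then $s=p\vee r$, and $r\in A(x)$ because $r\not\le H$.
\end{proof}

Since $(\log t)/t$ decreases for $t\ge3$, every set $T$ of lines and every $K\ge3$ satisfy
\begin{equation}\label{eq:split}
\sum_{x\in T}k(x)\log|A(x)|\ \le\ \log K\sum_{x\in T,\ |A(x)|\le K}k(x)\ +\ 2n^2\,\frac{\log K}{K}.
\end{equation}

\subsection{Exceptional lines}\label{sec:exceptional}

The triangle removal lemma~\cite{RS,KS} states that for every $\varepsilon>0$ there is $\delta>0$ such that a graph with $N$ vertices and fewer than $\delta N^3$ triangles can be made triangle-free by deleting fewer than $\varepsilon N^2$ edges. We apply it to two kinds of exceptional lines.

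A point $u$ is a \emph{witness} of a line $x$ if $y:=x\vee u$ exists and $[y_*,y]$ is a projective plane. A line is \emph{poor} if it has fewer than $n^{2/3}$ witnesses.

\begin{prop}\label{prop:poor}
The sum of $k(x)^2$ over the poor lines with $|A(x)|\le n^{1/3}$ is $o(n^2)$.
\end{prop}

\begin{proof}
Put a clique on the representatives of each such line. These cliques are edge-disjoint; let $G$ be their union. Consider a triangle $\{p,q,u\}$ of $G$. If $p\vee q\vee u$ is irredundant, then $u$ is a witness of $p\vee q$ by Lemma~\ref{lem:basic}~(4). Otherwise we may assume $u\le p\vee q$, so that $u\in A(s)$ for the line $s=p\vee u\in\Lambda_p(p\vee q)$, where $|A(s)|\le n^{1/3}$. In either case the edge $pq$ leaves at most $n^{2/3}$ choices for $u$. Hence $G$ has $O(n^{8/3})$ triangles, and they can be destroyed by deleting $o(n^2)$ edges. By Mantel's theorem, a clique of size $k\ge3$ must lose at least $\binom k2-\lfloor k^2/4\rfloor\ge k^2/9$ edges.
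\end{proof}

A \emph{plane over} a line $x$ is an upper cover $z$ of $x$ such that $[x_*,z]$ is a projective plane. Each is the join of $x$ with a point, so there are at most $n$ of them. A line $s$ \emph{separates} $x$ from $z$ if $x\vee s$ exists and $z\not\le x\vee s$. For every line $x$, fix three distinct representatives $p_x,q_x,r_x$. We call $x$ \emph{loose} if there is a plane $z_x$ over $x$ such that fewer than $n^{2/3}$ lines through $p_x$ separate $x$ from $z_x$.

\begin{prop}\label{prop:loose}
The sum of $k(x)\log|A(x)|$ over the loose lines is $o(n^2)$.
\end{prop}

In a projective space, two distinct planes through a line meet in that line. When points can be comparable, many different joins $x\vee s$ may be above the same plane over $x$. The next lemma limits this phenomenon.

\begin{lem}\label{lem:star}
For every $K$ there is $j$ such that no finite modular semilattice contains the following configuration: distinct lines $x_1,\dots,x_j$ through a point $p$ with $|A(x_i)|\le K$, and planes $z_i$ over $x_i$, such that $x_i\vee x_l$ exists and is above $z_i$ for all $l<i$.
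\end{lem}

\begin{proof}
By Ramsey's theorem, there is $N$ such that every $K$-coloring of the pairs of an $N$-set has a monochromatic subset of size $K+1$. The sets $\Lambda_p(x_i)$ are distinct and have size at most $K$. If $j$ is large, the sunflower lemma~\cite{ER} gives $N+1$ of them whose pairwise intersections are all equal. Let $x$ be the last of the corresponding lines and $z$ its plane. Below, $l$ and $m$ range over the other $N$ indices.

By modularity, $z=x\vee(z\wedge x_l)$. So there is a point $r\le z\wedge x_l$ with $r\not\le x$. By Lemma~\ref{lem:basic}~(2) and (3), applied to $[x_*,z]$, the element $s_l:=p\vee r$ is a line with $k(s_l)=k(x)$. It belongs to $\Lambda_p(x_l)\setminus\Lambda_p(x)$, and hence not to $\Lambda_p(x_m)$ for $m\ne l$. Thus the lines $s_l$ are pairwise incomparable, and they are below $z$ but not below $x$.

Choose a lower cover $H$ of $z$ with $p\not\le H$. As $s_l\wedge H$ is a lower cover of $s_l$, there is a point $d_l\le H$ with $s_l=p\vee d_l$. For $l\ne m$, the join
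\[
y:=s_l\vee s_m=p\vee d_l\vee d_m
\]
is irredundant, because $p\not\le H$ and $s_l,s_m$ are incomparable. So $[y_*,y]$ is a projective plane, and by Lemma~\ref{lem:basic}~(3) each of its rank-two elements is above $k(x)$ atoms. The element $y\wedge x$ is a lower cover of $y$ above $p$. Take a point $c\le y\wedge x$ with $c\not\le p\vee y_*$. Then $t:=p\vee c$ is a line in $\Lambda_p(x)$, and $t\vee y_*=y\wedge x$. Since neither $s_l$ nor $s_m$ is below $x$, \eqref{eq:rad} gives
\begin{equation}\label{eq:color}
t\vee s_l=s_l\vee s_m=t\vee s_m.
\end{equation}

Color $\{l,m\}$ by $t$, and take a monochromatic set of $K+1$ indices. By \eqref{eq:color}, all its pairs have the same join $y$. So the elements $s_l\vee y_*$ are $K+1$ distinct rank-two elements of $[y_*,y]$ above the atom $p\vee y_*$. But there are only $k(x)\le K$ such elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loose}]
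We first prove the following claim. For every $\varepsilon>0$ there is $\delta>0$ such that, if $n$ is large and $T$ is a set of at least $\varepsilon n^2$ loose lines, then there are a point $u$ and a set $T'\subseteq T$ of size at least $\delta n^2$ for which
\begin{equation}\label{eq:step}
s:=p_x\vee u\in T\setminus\{x\},\qquad p_s=p_x,\qquad z_x\le x\vee s\qquad(x\in T').
\end{equation}

Form a tripartite graph on three copies of the point set, with a triangle $(p_x,q_x,r_x)$ for each $x\in T$. These triangles are edge-disjoint, since each edge determines $x$. By the removal lemma, the graph has at least $2\delta n^3$ triangles for a suitable $\delta$. Each triangle has the form $(p_x,q_x,u)$, where $(p_x,u)=(p_s,r_s)$ and $x,s\in T$. Its points are pairwise consistent, so $x\vee s$ exists. For fixed $x$, different $u$ give different $s$. Hence at most $1+n^{2/3}$ choices of $u$ give $s=x$ or $z_x\not\le x\vee s$. After these are discarded, at least $\delta n^3$ triangles remain, and some $u$ is the third vertex of at least $\delta n^2$ of them. This proves the claim.

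By \eqref{eq:split}, it suffices to show for each fixed $K$ that the set $T_0$ of loose lines with $|A(x)|\le K$ has size $o(n^2)$. Suppose that $|T_0|\ge\varepsilon n^2$, with $n$ large in terms of $\varepsilon$ and $K$. Take $j$ from Lemma~\ref{lem:star}. Applying the claim $j$ times gives points $u_1,\dots,u_j$ and sets $T_0\supseteq T_1\supseteq\dots\supseteq T_j\ne\emptyset$. Choose $x\in T_j$, and put $p:=p_x$ and $x_i:=p\vee u_i$. By \eqref{eq:step}, $x_i\in T_{i-1}$ and $p_{x_i}=p$. For $l<i$ we have $x_i\in T_l$, so \eqref{eq:step} at step $l$ gives $x_l\ne x_i$ and $z_{x_i}\le x_i\vee x_l$. This contradicts Lemma~\ref{lem:star}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:code}}\label{sec:proofcode}

We may assume that $n$ is large.

\begin{lem}\label{lem:sample}
There is a set $U$ of at most $2n^{3/4}$ points such that
\begin{itemize}
\item[{\rm(1)}] every line that is not poor has a witness in $U$;
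\item[{\rm(2)}] if $x$ is a line that is not loose and $z$ is a plane over $x$, then some line $u\vee u'$ through $p_x$, with $u,u'\in U$, separates $x$ from $z$.
\end{itemize}
\end{lem}

\begin{proof}
Include each point independently with probability $n^{-1/4}$. A line through $p_x$ is the join of two representatives outside the class of $p_x$. Different lines give disjoint pairs, since the join of either representative with $p_x$ is the line. So each of the $O(n^3)$ requirements fails with probability at most $(1-n^{-1/2})^{n^{2/3}}\le e^{-n^{1/6}}$. The size bound fails with probability at most $1/2$.
\end{proof}

\paragraph{The word.}
It consists of five parts.
\begin{description}
\item[(W1)] The set $U$ and, for each $u\in U$, the partition of the points $q$ consistent with $u$ by the value of $u\vee q$, with a mark on the blocks for which $u\vee q$ is a line.
\item[(W2)] The set of all pairs of distinct representatives of a common poor line.
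\item[(W3)] A linear order on the points, to be chosen later. The words ``first'' and ``precede'' refer to this order.
\item[(W4)] A set containing, for each loose line $x$, one ordered pair $(p,q)$ such that $p\vee q=x$ and $p$ is the first point of $A(x)$.
\item[(W5)] For each loose line $x$, the number $k(x)$ and the positions of the lower covers of $x$ in a list $\Sigma(x)$, defined in Step~3 below. These data appear in the order in which the algorithm needs them.
\end{description}
Parts (W1) and (W3) take $O(n^{7/4}\log n)$ bits. A set of $e\ge1$ pairs can be written with $O(e\log(2n^2/e))$ bits by recording the gaps between consecutive members. This is $o(n^2)$ if $e=o(n^2)$. So (W4) takes $o(n^2)$ bits by Proposition~\ref{prop:loose}. By Proposition~\ref{prop:poor}, so does the part of (W2) that comes from lines with $|A(x)|\le n^{1/3}$. For the other poor lines we list the representatives line by line, which takes $O(n^{5/3}\log n)$ bits by Lemma~\ref{lem:count}. We bound (W5) at the end.

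\paragraph{The algorithm.}
An element $y$ is stored as the set $\phi(y)$. The algorithm computes the joins of all consistent pairs of points, which determine the collinearity relation. By Theorem~\ref{thm:rep}~(1), for a point $r$ having a join with $y$,
\begin{equation}\label{eq:join}
\phi(y\vee r)=\phi(r)\cup\bigcup_{p\in\phi(y)}\phi(p\vee r).
\end{equation}
The same theorem shows, for points $u,q,r$, that $r\le u\vee q$ if and only if $r\le u$ or $u\vee r=u\vee q'$ for some point $q'\le q$. So (W1) gives all joins $u\vee q$ with $u\in U$. By \eqref{eq:join}, it also gives all joins $u\vee u'\vee q$ with $u,u'\in U$ and $q$ a point. We call these elements \emph{visible}.

Joins of comparable points are known from the order. The others are found in stages $h=2,\dots,n$. Before stage $h$, all joins of two points that have rank less than $h$ are known, and it is known which of them are lines.

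The upper covers of $y$ are the elements $y\vee r$, where $r$ is a minimal point outside $\phi(y)$ that is consistent with $\phi(y)$. By \eqref{eq:join}, they can be computed if $\rho(y)\le h-2$. Given a consistent set $S$, we can therefore start from $0$ and repeatedly add a minimal missing point of the ideal generated by $S$. This decides whether $\rho(\bigvee S)<h$ and, if so, computes $\bigvee S$ and its rank. If $p,q$ are incomparable with join $x$, then $x_*=p_*\vee q_*$, and $p\vee x_*$ has rank $\rho(x)-1$. Hence we can find all incomparable pairs with $\rho(x)=h$. For each, we can compute $x_*$ and all its upper covers, including $p\vee x_*$ and $q\vee x_*$. Stage $h$ treats these pairs in three steps.

\medskip\noindent\emph{Step 1: deciding whether $x=p\vee q$ is a line.}
We claim that $x$ is a line if and only if one of the following holds:
\begin{itemize}
\item[(a)] some pair in (W2) has one point in $\phi(p\vee x_*)\setminus\phi(x_*)$ and the other in $\phi(q\vee x_*)\setminus\phi(x_*)$;
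\item[(b)] for some $u\in U$, the joins $u\vee p$ and $u\vee q$ are lines, $q\not\le u\vee p$, $p\not\le u\vee q$, and $u\not\le x_*$.
\end{itemize}
A poor line satisfies (a), and any other line satisfies (b) with a witness $u$. Conversely, the pair in (a) has join $x$ by \eqref{eq:rad}, so $x$ is a line. In case (b), suppose that $u\le x$. Then $u\vee x_*$ is a lower cover of $x$ different from, say, $p\vee x_*$. This gives $u\vee p=x\ge q$, a contradiction. So $p\vee q\vee u$ is irredundant, and $x$ is a line by Lemma~\ref{lem:basic}~(4).

Both conditions can be tested. If $x$ is not a line, then it has exactly two lower covers, and $\phi(x)=\phi(p\vee x_*)\cup\phi(q\vee x_*)$.

\medskip\noindent\emph{Step 2: placing each line $x=p\vee q$ in a projective geometry.}
Let $W$ be the set of upper covers $v$ of $x_*$ such that every point consistent with $p$ and $q$ is consistent with $\phi(v)$. By the flag condition, the points consistent with $p$ and $q$ are those having a join with $x$. So $W$ depends only on $x$ and contains the lower covers of $x$. If $v\in W$, then the points of $\phi(v)$ are consistent with $p$ and $q$, and hence with $\phi(v')$ for all $v'\in W$. Thus $w:=\bigvee W$ exists. Every point consistent with $p$ and $q$ has a join with $w$, so $W$ is the set of all atoms of the complemented interval $[x_*,w]$.

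Let $\Pi(x)$ be the set of atoms of the irreducible factor that contains the lower covers of $x$. By Lemma~\ref{lem:basic}~(3), a member $r\vee x_*\ne p\vee x_*$ of $W$, with $r$ a point, lies in $\Pi(x)$ if and only if $p\vee r$ is a line. As $\rho(p\vee r)\le h$, we can compute $\Pi(x)$ after Step~1.

\medskip\noindent\emph{Step 3: computing the lines.}
It suffices to find the lower covers of each line $x$, since $\phi(x)$ is the union of their point sets. We process the points in the order (W3). When we reach $p$, all joins $u\vee r$ of points such that $u$ precedes $p$ and $\rho(u\vee r)\le h$ are known.

We begin with the pairs $(p,q)$ in (W4) whose join $x$ has rank $h$. Search for points $u,u'$ preceding $p$ such that
\begin{equation}\label{eq:early}
u\vee x_*\text{ and }u'\vee x_*\text{ are distinct members of }\Pi(x),\qquad p\le u\vee u'\vee x_*.
\end{equation}
If there are none, let $\Sigma(x):=\Pi(x)$. Otherwise take the lexicographically first such pair. Neither $u$ nor $u'$ is below $x$, since $p$ is the first point of $A(x)$. So $x$ and $u\vee u'\vee x_*$ span a projective plane in the geometry on $\Pi(x)$. Let $\Sigma(x)$ be the set of its atoms, so that $|\Sigma(x)|<k(x)^2$. These are the members of $\Pi(x)$ below $u\vee v$ for some $v\in\Pi(x)$ with $v\le u'\vee(q\vee x_*)$.

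Every join needed here is that of $u$ or $u'$ with an upper cover of $x_*$, and has rank at most $h$. So it can be computed by \eqref{eq:join}. We list $\Sigma(x)$ lexicographically and read the lower covers of $x$ from (W5).

Now consider any other line $x=p\vee q$ of rank $h$. If a line computed in this stage is above $p$ and $q$, then it is $x$. Otherwise $x$ is not loose, because all loose lines of rank $h$ through $p$ have been computed. In that case the lower covers of $x$ are exactly the members of $\Pi(x)$ that lie below every visible element above $p$ and $q$. Indeed, if $v\in\Pi(x)$ and $v\not\le x$, then $x\vee v$ is a plane over $x$. Lemma~\ref{lem:sample}~(2) then gives a visible element $u\vee u'\vee q_x$ that is above $x$ but not above $v$.

This completes stage $h$. Every step takes polynomial time.

\paragraph{The length of (W5).}
We choose the order (W3) at random, a device familiar from the enumeration of designs~\cite{LL}. Give the points independent uniform times in $[0,1]$. A loose line $x$ contributes $O(k(x)\log|\Sigma(x)|)$ bits. We show that
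\begin{equation}\label{eq:expect}
\mathbb E\log|\Sigma(x)|=O(\log|A(x)|).
\end{equation}
Let $m+1$ be the number of rank-two elements above an atom in the geometry on $\Pi(x)$. Then $|\Pi(x)|\le k(x)(m+1)$, so \eqref{eq:expect} is clear if $m\le|A(x)|^4$.

Suppose that $m>|A(x)|^4$, and let $p\in A(x)$. Each of the $m$ rank-two elements other than $x$ above $p\vee x_*$ is above two further atoms. Choosing a point for each of these atoms gives $m$ disjoint pairs $\{u,u'\}$ that avoid $p$ and satisfy \eqref{eq:early}. The probability that none of these pairs precedes $p$ is
\[
\int_0^1(1-t^2)^m\,dt\le m^{-1/2}.
\]
Summing over $p\in A(x)$, the search in Step~3 fails with probability at most $m^{-1/4}$. Hence
\[
\mathbb E\log|\Sigma(x)|\le2\log k(x)+O(m^{-1/4}\log m),
\]
which gives \eqref{eq:expect}. By Proposition~\ref{prop:loose}, the expected length of (W5) is $o(n^2)$, and some order does at least as well as the expectation. \qed

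\section{Application}

We now count PPIPs more precisely. Those without collinear triples are the PIPs, and they correspond to median semilattices~\cite{BC}.

\subsection{Almost all modular semilattices are median}

\begin{thm}\label{thm:count}
There are $2^{\binom n2+o(n)}$ PPIPs on $[n]$. The proportion of them that have a collinear triple is $(5/8+o(1))^n$.
\end{thm}

As in the enumerations~\cite{KR,BBL,Allen}, we first find the rough structure of almost all objects and then count within that structure. Call a PIP on $[n]$ \emph{$\varepsilon$-typical} if, between any two disjoint sets of size at least $\varepsilon n$, there are both a consistent pair and an inconsistent pair.

\begin{lem}\label{lem:typical}
For every $\varepsilon>0$ there is $\gamma>0$ such that, for large $n$, at most $2^{\binom n2-\gamma n^2}$ PIPs on $[n]$ are not $\varepsilon$-typical.
\end{lem}

\begin{proof}
Choose $\varepsilon\gg\gamma\gg d\gg\delta>0$. Given a PIP, fix a linear extension, and color each pair \emph{comparable}, \emph{inconsistent}, or otherwise \emph{neutral}. Cut the linear extension into $\lceil1/d\rceil$ nearly equal intervals. The multicolor regularity lemma~\cite{KS} refines these into a bounded number $m$ of parts of equal size, leaving at most $\delta n$ points over, so that all but $\delta m^2$ pairs of parts are $\delta$-regular in every color. The \emph{palette} of a regular pair of parts in different intervals is the set of colors of density at least $d$. Other pairs have an empty palette.

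Let $w$ be the sum of the logarithms of the sizes of the nonempty palettes. All but $O(dn^2)$ pairs of points have a color from the palette of their parts. So a given extension, partition, and choice of palettes arise from at most $2^{w(n/m)^2+\gamma n^2}$ PIPs. There are $2^{o(n^2)}$ such data. It therefore suffices to show that $w\ge(1/2-3\gamma)m^2$ implies that the PIP is $\varepsilon$-typical.

Call a pair of parts \emph{free} if its palette has at least two colors. Write $X\to Y$ if $XY$ is free, its palette contains ``comparable'', and $X$ is earlier than $Y$. Suppose that $X\to Y$ and that $XZ$ and $YZ$ are free. By the counting lemma, every choice of colors from the three palettes is realized by some $x\in X$, $y\in Y$, $z\in Z$. When $x<y$, the relation $x\smile z$ forces $y\smile z$, and $z<x$ forces $z<y$. Since $YZ$ is free, the palette of $XZ$ allows neither relation. So $X\to Z$, and $XZ$ has exactly two colors. Exchanging $Y$ and $Z$, so does $XY$. This has two consequences:
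\begin{itemize}
\item[(i)] a pair with three colors lies in no triangle of free pairs;
\item[(ii)] if $X\to Y$ and $X'\to Y'$ involve four distinct parts, then some pair of these parts is not free, since otherwise $X\to X'\to X$.
\end{itemize}

Take a maximal matching of three-colored pairs, of size $t$, and delete its pairs of parts one after another. By (i), deleting a pair from $m'$ remaining parts lowers $w$ by at most $(m'-1)\log3$, while it lowers the number of pairs by $2m'-3$. At the end, every pair contributes at most $1$ to $w$. Hence $\binom m2-w\ge tm/5-2t$, and so $t=O(\gamma m)$. Thus only $O(\gamma m^2)$ pairs have three colors, and the bound on $w$ shows that all but $O(\gamma m^2)$ pairs are free. By (ii), the square of the number of arrows is $O(\gamma m^4+m^3)$.

Consequently, all but $O(\sqrt\gamma\,m^2)$ pairs have the palette $\{\text{inconsistent},\text{neutral}\}$. A set of size at least $\varepsilon n$ occupies at least a fraction $\varepsilon/3$ in at least $\varepsilon m/3$ parts. For two such sets, some pair of the occupied parts has this palette, and regularity gives pairs of both colors between the sets.
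\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

Fix a small $\eta>0$, and choose $\varepsilon,\beta>0$ sufficiently small in terms of $\eta$. The constants in $O(\cdot)$ below are absolute, and $n$ is large. By Lemma~\ref{lem:typical} and Theorem~\ref{thm:code}, at most $2^{\binom n2-\gamma n^2+o(n^2)}$ PPIPs have a PIP that is not $\varepsilon$-typical. We may ignore them. In an $\varepsilon$-typical PIP, consistent sets have size less than $3\varepsilon n$.

\paragraph{Counting PIPs.}
Let $n/2\le m\le n$, and consider the PIPs on $m$ given points in which all consistent sets have size less than $3\varepsilon n$. Each has at most $2^{\eta n}$ consistent ideals. For such a PIP and any subset $\sigma$ of its points, the symmetric differences of $\sigma$ with the consistent ideals form the solution set of a 2-SAT formula. This solution set contains $\sigma$, and together with $\sigma$ it determines the PIP. By \eqref{eq:2sat}, the number of these PIPs is therefore at most
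\begin{equation}\label{eq:pips}
(1+o(1))\,2^{\binom m2+\eta n}.
\end{equation}
Antichains give $2^{\binom n2}$ PIPs on $[n]$. As $\eta$ is arbitrary, there are $2^{\binom n2+o(n)}$ PIPs on $[n]$. It remains to show that the number of PPIPs with a collinear triple is $2^{\binom n2}(5/8+o(1))^n$.

\paragraph{Lower bound.}
Take an antichain whose only collinear triple is the consistent set $\{1,2,3\}$. Let every other point be consistent with none, one, or all of $1,2,3$, and choose the remaining inconsistencies arbitrarily. As in Example~\ref{ex:RS}, the axioms hold. This gives $5^{n-3}2^{\binom{n-3}2}$ PPIPs, as required.

\paragraph{Upper bound.}
Given a PPIP with an $\varepsilon$-typical PIP, start with a collinear triple $Z$. While $|Z|<\beta n$ and some collinear triple has at least two points outside $Z$, add that triple to $Z$. Let $z\le\beta n+3$ be the final size. There are $2^{O(z\log n)}$ possible sequences of triples.

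We first count the PIPs for a given sequence. For a point $p$, every point above $p$ is inconsistent with every point inconsistent with $p$. So one of these two sets has size less than $\varepsilon n$. Also $|I_p|<3\varepsilon n$. Hence $p$ has a \emph{type}, $\uparrow$ (above) or $\smile$ (inconsistent), such that all but $4\varepsilon n$ exceptional points are neutral to $p$ or related to $p$ according to its type. For one triple, the types, the exceptional points, and their relations to the triple can be chosen in at most $2^{\eta n}$ ways.

The relations of any other point to the triple form a pattern in $\{0,1\}^3$, where $0$ means neutral. By (CT2) and (CC2), a point is never above exactly two members of the triple, nor inconsistent with exactly one. This leaves the following patterns.
\[
\begin{array}{c|l}
\text{types}&\text{patterns}\\\hline
(\smile,\smile,\smile)&000,\ 011,\ 101,\ 110,\ 111\\
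(\smile,\smile,\uparrow)&000,\ 001,\ 110,\ 111\\
(\smile,\uparrow,\uparrow)&000,\ 001,\ 010\\
(\uparrow,\uparrow,\uparrow)&000,\ 001,\ 010,\ 100,\ 111
\end{array}
\]
So a triple with three new points allows at most $5\le3^{3/2}$ patterns. A triple with two new points allows at most $3$, since one coordinate is already known. We use \eqref{eq:pips} on the complement of $Z$ and the bound $4^{\binom z2}$ inside $Z$. The number of PIPs that occur for a given $z$ is then at most
\begin{equation}\label{eq:final}
2^{\binom{n-z}2}\bigl(5\cdot3^{(z-3)/2}\bigr)^n\,2^{O(\eta zn)}
=2^{\binom n2}\Bigl(\frac58\Bigr)^n\Bigl(\frac{\sqrt3}2\Bigr)^{(z-3)n}2^{O(\eta zn)}.
\end{equation}

We next show that, given the PIP and $z$, the collinearity relation takes $O(\eta zn)$ bits. If $z\ge\beta n$, this follows from Theorem~\ref{thm:code}. Otherwise every collinear triple has at least two points in $Z$. So at most one class of a line $x$ has a point outside $Z$, and at least $\binom{k(x)-1}2\ge k(x)^2/9$ pairs in $Z$ have join $x$. Thus $\sum_xk(x)^2\le5z^2$.

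If $z\le\sqrt n$, list the representatives of every line, using $O(z^2\log n)=o(zn)$ bits. These lists determine the lower covers of the lines, stage by stage, as in Section~\ref{sec:proofcode}. If $\sqrt n<z<\beta n$, use the word of Section~\ref{sec:proofcode} with $U=\emptyset$, treating every line as both poor and loose. The algorithm remains correct, since Lemma~\ref{lem:sample} is then never needed. By \eqref{eq:expect}, and by \eqref{eq:split} with $K=(n/z)^2$, the word can be chosen of length
\[
O\bigl(n\log n+z^2\log(n/z)\bigr)=O(\eta zn).
\]

Hence \eqref{eq:final} also bounds the number of PPIPs with a given $z$. For small $\eta$, its sum over $z\ge3$ is at most $2^{\binom n2}(5/8)^n2^{O(\eta n)}$. Since $\eta$ is arbitrary, the theorem follows. \qed

\end{document}
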